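# Exact level density and energy gaps of domain walls in a random medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $T=0$ spectrum of valley energies of a (1+1)-dimensional domain wall with exponentially distributed pinning. For every length $L$, the level density of a wide sample is expressed exactly through the energy distribution of a single wall with one end fixed. In the scaling limit the integrated density is $q^2-q'$, with $q$ a Painlevé II function. When $L$ and the number of valleys $N_z$ diverge, at any relative rate, the gaps become independent exponential variables with $\langle\Delta E_k\rangle\simeq k^{-1}\coth\alpha$, where $L(\sinh2\alpha-2\alpha)=\ln N_z$. For $\ln N_z\ll L$ the first gap is thus $[4L/(3\ln N_z)]^{1/3}$, in place of the proposed $L^{1/3}[\ln N_z]^{-1/2}$. The proof rests on an exact finite-temperature free energy for a gas of non-crossing walls.

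*PACS: 05.70.Np, 75.50.Lk, 68.35.Ct, 02.50.-r*

A pinned domain wall in a large sample can settle in many distant valleys, and the energy differences between them control its low-temperature response. In (1+1) dimensions the wall is a directed polymer. Its energy fluctuates on the scale $L^{1/3}$, and a sample of height $L_z$ holds $N_z\sim L_z/L^{2/3}$ valleys. Seppälä, Alava and Duxbury [1] treated the valley energies as independent variables with a tail $\exp(-|E|^\eta)$. They estimated the lowest gap as $L^{1/3}[\ln N_z]^{-(\eta-1)/\eta}$ and fitted simulations with $\eta=2$.

The ground state is now understood much better, through the maximum of the Airy$_1$ process. Its growth as $[\ln N_z]^{2/3}$ is proved in Ref. [2]. Its Gumbel fluctuations on the scale $[\ln N_z]^{-1/3}$ follow from estimates of Ferrari and Liu [3] and were proved directly by Chen and Pu [4]. These results point to $\eta=3/2$, but they do not treat excited levels, and they take $L\to\infty$ before $N_z\to\infty$. Energies of several non-crossing walls have been studied by replicas and numerically [5,6], mainly in the opposite geometry of very long walls.

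Here we compute the density of *all* the levels, exactly and at every finite $L$, including the range where the valleys overlap and interact. From it we derive the law of the gaps, with its amplitude, without assuming that valleys are independent. As an application we obtain the equation of state of flux lines in a slab.

We use the sites $v=(x,z)$ with $0\le x\le L$, $1\le z\le L_z=2W$ and $x+z$ even, and put $N_z=L_z/(2L)^{2/3}$. We call $W$ the width. A wall is a path $z(0),\dots,z(L)$ with steps $\pm1$ and free ends. Its energy is minus its *binding* $\sum_v\omega_v$, where the $\omega_v$ are independent exponential variables of mean one.

Let $S_k$ be the largest total binding of $k$ walls with no common site. As in any minimum-cost flow problem, $S_k$ is concave in $k$. The levels and gaps are
$$E_k=S_k-S_{k+1},\qquad \Delta E_k=E_k-E_{k-1}\ge0 .$$
Thus $E_0$ is the ground state energy, and disjointness excludes mere local deformations of a wall. We shall see that $E_1$ may equally be taken as the energy of the best wall avoiding the ground state. The spectrum is encoded in the convex function
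$$D_\mu=\max_k\,(S_k-k\mu)=\sum_k(-E_k-\mu)_+ ,\tag{1}$$
which we call the excess. Its derivative in $\mu$ is minus the number of levels below $-\mu$.

Let $G_L$ be the best binding of an unconfined path of $L$ sites with one end fixed. It is distributed as the top eigenvalue of the Laguerre orthogonal ensemble [7]:
$$F_L(\mu)=P(G_L\le\mu)\propto\int_{[0,\mu]^L}\prod_{i<j}|u_i-u_j|\prod_ie^{-u_i}du_i .\tag{2}$$
Let $q$ be the solution of $q''=sq+2q^3$ with $q(s)\simeq\mathrm{Ai}(s)$ as $s\to\infty$. The sign $\simeq$ means that the ratio tends to one, and $c,C$ denote positive constants. We prove three statements.

(I) *For every $L\ge1$ and $\mu>0$,*
$$\lim_{W\to\infty}\frac{\langle D_\mu\rangle}{W}=g(\mu)\equiv\frac{2\mu}{L}\,\frac{F_L'(\mu)}{F_L(\mu)} .\tag{3}$$
*The mean number of levels below $-\mu$ per unit width therefore tends to $\rho(\mu)=-g'(\mu)$.*

(II) *If $L\to\infty$ and $N_z\to\infty$ in any manner, then for every real $s$*
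$$\frac{\langle\#\{k:E_k<-2L-s(2L)^{1/3}\}\rangle}{N_z}\to n(s)\equiv q(s)^2-q'(s).\tag{4}$$

(III) *In the same limit, define $\alpha>0$ by $L(\sinh2\alpha-2\alpha)=\ln N_z$. Any fixed number of the variables $k\,\Delta E_k\tanh\alpha$, $k=1,2,\dots$, converge jointly to independent exponentials of mean one, and*
$$\langle\Delta E_k\rangle\simeq\frac{\coth\alpha}{k}.\tag{5}$$
*If $W\rho(\mu_*)=1$, then $-(E_0+\mu_*)\tanh\alpha$ converges to a standard Gumbel variable.*

We start the derivation at positive temperature, with the log-gamma polymer [8]. The sites carry independent weights with density $\propto w^{-\nu-1}e^{-1/w}$, where $\nu$ acts as the temperature. A path $\pi$ has weight $w(\pi)=\prod_{v\in\pi}w_v$. Consider an *open* sample, in which walls start at $z=0,2,\dots,2W-2$ and are otherwise unconfined. Let $\Xi_W$ be the sum over all families of disjoint walls, the empty one included, with fugacity $y$ per wall.

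The lowest starting site $o=(0,0)$ is the apex of the cone $\mathcal C=\{|z|\le x\}$. Let $\mathcal C_\pm$ be the cones with apex $(1,\pm1)$. Let $Z$ and $Z_\pm$ be the single-path partition functions from these three apexes to the line $x=L$, so that $Z=w_o(Z_-+Z_+)$. We claim that for all $L,W\ge1$ and $\nu,y>0$,
$$\big\langle e^{-yZ_-}\ln\Xi_W\big\rangle=\frac{2W}{L}\,\partial_\nu\big\langle e^{-yZ_-}\big\rangle .\tag{6}$$

The idea is to eliminate the starting site $o$ by changing the weights in $\mathcal C$. For a path $\pi$ from $o$ and $v\in\pi$, let $\kappa_\pi(v)$ be the step leaving $v$ minus the step entering $v$, with missing steps counted as zero. We evolve the weights by
$$\frac{d\ln w_v}{d\tau}=\sum_{\pi\ni v}\kappa_\pi(v)\,w(\pi).\tag{7}$$
This is a Hamiltonian flow of the kind known for planar networks [9], but we derive all the properties we need. Summation by parts gives
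$$\sum_{v\in\pi}\kappa_\pi(v)=0,\qquad\sum_{v\in\pi}z_v\kappa_\pi(v)=-L .\tag{8}$$
The first identity shows that $\prod_vw_v$ is conserved. The right side of (7) is linear in $w_v$, so the same identity shows that the flow has zero divergence in the variables $\ln w_v$.

The sum $\sum_{v\ne o}1/w_v$ is conserved as well. Its derivative is $-\sum\kappa_\pi(v)w(\pi)/w_v$, where only corners and final sites $v$ contribute. Flipping the corner, or the final step, preserves $w(\pi)/w_v$ and reverses $\kappa$. The terms therefore cancel in pairs.

Next let $M_{id}$ be the partition function from the edge site $(i,i)$ to $(L,d)$, for $0\le i\le L$. Suppose that $\pi$ ends at height $h$ and meets a path $\gamma$ counted in $M_{id}$. Summing $\kappa_\pi$ along each common stretch gives
$$\sum_{v\in\pi\cap\gamma}\kappa_\pi(v)=-\mathbf 1_{i\ge1}+\operatorname{sgn}(h-d)+2\sum_{\rm loops}\operatorname{sgn}(\pi-\gamma).$$
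Here a loop lies between two successive common stretches, and $\operatorname{sgn}0=0$. The first term arises because, for $i\ge1$, $\pi$ reaches the first common site by an upward step.

Exchanging the two strands of every loop cancels the last term in the sum over pairs. For $i=0$ all pairs meet. For $i\ge1$ the remaining terms vanish unless $h\le d$. In that case, exchanging the tails after the last common site shows that the meeting pairs have total weight $M_{0d}M_{ih}$. Hence
$$\dot M_{id}=M_{0d}\sum_h[\operatorname{sgn}(h-d)-1]M_{ih}+\delta_{i0}ZM_{0d}.\tag{9}$$

For $A=\{i_1<\dots<i_k\}$, let $\Psi(A)$ be the partition function of disjoint paths from the sites $(i,i)$, $i\in A$, with free right ends. The Lindström–Gessel–Viennot formula [10] gives
$$\Psi(A)=\sum_{d_1,\dots,d_k}\sigma(d)\prod_rM_{i_rd_r},\qquad\sigma(d)=\prod_{r<r'}\operatorname{sgn}(d_{r'}-d_r).$$
If $d^{\,r\to h}$ denotes $d$ with $d_r$ replaced by $h$, then
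$$\sum_r[1+\operatorname{sgn}(h-d_r)]\,\sigma(d^{\,r\to h})=\sigma(d)-\sigma(h,d_1,\dots,d_k).\tag{10}$$
Indeed, both sides are antisymmetric in $d$, so we may take $d_1<\dots<d_k$. If $h$ equals some $d_r$, both sides are 1. Otherwise both are $1-(-1)^j$, where $j$ is the number of $d_r$ below $h$.

Now differentiate $\Psi(A)$ using (9), interchange the labels $h$ and $d_r$ in the $r$th term, and apply (10). This gives
$$\dot\Psi(A)=\Psi(\{0\}\cup A)-Z\Psi(A)\quad(0\notin A),\qquad\dot\Psi(A)=0\quad(0\in A).\tag{11}$$
In the second case the first term vanishes because it contains the row $M_{0\,\cdot}$ twice, and the last term of (9) cancels $-Z\Psi(A)$.

In particular $Z=\Psi(\{0\})$ is conserved. The right side of (7) is at most $2Z$ in modulus, so the flow exists for all times. Put $\Lambda=1+yZ$, run the flow for the time $\tau=Z^{-1}\ln\Lambda$, and denote the outcome by primes. Since this time is itself conserved, $w\mapsto w'$ is a bijection preserving $\prod_vd\ln w_v$. Solving (11) yields
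$$\Lambda\,\Psi'(A)=\Psi(A)+y\,\Psi(\{0\}\cup A),\qquad0\notin A.\tag{12}$$

A wall from any other starting site can enter $\mathcal C$ only at a site $(i,i)$ with $i\ge1$, and then it stays in $\mathcal C_+$. Given the parts of the walls outside $\mathcal C$, the right side of (12) is exactly the sum over the inside. Therefore
$$\Xi_W(w)=\Lambda\,\Xi_{W-1}(w'),\tag{13}$$
where the sample on the right lacks the starting site $o$.

It remains to find the law of $w'$. The conserved quantity $R=\Psi(\{0,1\})$ is invariant under the reflection $z\to-z$, which reverses the flow. Equation (11) and its mirror image read $\dot Z_\pm=\pm(R-ZZ_\pm)$. Thus $\Lambda Z_+'=Z_++yR$ and $Z_-'=\Lambda Z_--yR$. Adding these and using $Z_-+Z_+=Z/w_o$, we get
$$1/w_o'+yZ_+'=1/w_o+yZ_- .$$
Together with the conservation laws above, this shows that *if the law of $w$ is tilted by $e^{-yZ_-}$, then the law of $w'$ is tilted by $e^{-yZ_+'}$*. But $\mathcal C_+$ is the lower subcone of the next starting site, so the tilted law reproduces itself under (13). The tilted mean of $\ln\Xi_W$ is therefore $W$ times that of $\ln\Lambda$.

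The second identity in (8) gives
$$L\ln\Lambda=\sum_{v\in\mathcal C}z_v(\ln w_v-\ln w_v').$$
Let $\delta$ be the shift in the mean of $\sum_{v\in\mathcal C_-}\ln w_v$ caused by the tilt. The form of the density gives $\delta=-\partial_\nu\ln\langle e^{-yZ_-}\rangle$. The shifts of the individual sites are symmetric about $z=-1$ for $w$, and about $z=+1$ for $w'$. The tilted mean of $L\ln\Lambda$ is thus $-2\delta$, which proves (6).

To reach $T=0$, put $y=e^{-\mu/\nu}$, multiply (6) by $\nu$, and let $\nu\to0$. The variables $\nu\ln w_v$ converge in law to $\omega_v$ and have bounded second moments. Jointly, $\nu\ln\Xi_W\to D^{\rm open}_\mu$ and $e^{-yZ_-}\to\mathbf 1_{G_L\le\mu}$, where $G_L$ refers to $\mathcal C_-$. The means converge because $0\le\nu\ln\Xi_W\le C_{L,W}+\sum_v|\nu\ln w_v|$. On the right side,
$$\nu\,\partial_\nu\langle e^{-yZ_-}\rangle\to\Big\langle\mathbf 1_{G_L\le\mu}\sum_{v\in\mathcal C_-}(1-\omega_v)\Big\rangle=\mu F_L'(\mu).$$
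The last equality follows by varying the rate $a$ of the exponentials, which turns $F_L(\mu)$ into $F_L(a\mu)$. We obtain, for every finite $W$,
$$\langle D^{\rm open}_\mu\mid G_L\le\mu\rangle=Wg(\mu).\tag{14}$$

The conditioning affects a fixed set of sites, so it changes the mean by an amount bounded in $W$. A confined sample of width $W$ contains an open one of width $W-L$ and lies within an open one of width $W$. This proves (3). The statement on $\rho$ follows because derivatives of convex functions converge wherever the limit is differentiable, a fact we shall use repeatedly. Since $D_\mu$ is superadditive in the width and $D_\mu^{\rm open}$ is subadditive, we also have
$$\langle D_\mu\rangle\le Wg(\mu)\le\langle D^{\rm open}_\mu\rangle\quad\text{for all }W.\tag{15}$$

We turn to large $L$. For $\mu=2L+s(2L)^{1/3}$, $F_L(\mu)$ converges to the Tracy–Widom law [11], given by
$$\ln F_{\rm GOE}(s)=-\tfrac12\int_s^\infty[q(u)+(u-s)q(u)^2]\,du .$$
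Note that $n=-2(\ln F_{\rm GOE})''$. The integrand in (2) is log-concave on the ordered sector, so $F_L$ and $1-F_L$ are log-concave by Prékopa's theorem [12]. Concavity of $\ln F_L$, and then convexity of $g$, allow us to differentiate the limit twice:
$$(2L)^{1/3}g(\mu)\to4(\ln F_{\rm GOE})'(s),\qquad(2L)^{2/3}\rho(\mu)\to2n(s).\tag{16}$$

The gaps depend on the far tail. For $\xi=\mu-2L>0$ define
$$b(\mu)=\sqrt{\xi/\mu},\qquad I_L(\mu)=\int_{2L}^\mu b(u)\,du .$$
If $\mu=2L\cosh^2a$, then $b=\tanh a$ and $I_L=L(\sinh2a-2a)$. Since $b$ increases and $b/\sqrt\xi$ decreases, $\frac23\xi b\le I_L\le\xi b$. Take any sequence along which $L$ and $I=I_L(\mu)$ diverge, so that $1\ll\xi/L^{1/3}\le CI$. We first check that
$$\ln[1-F_L(\mu)]\simeq-I.\tag{17}$$

Let $H_m$ be the best binding between opposite corners of a square of $m\times m$ sites. It is known [13] that $P(H_m>\mu)\le e^{-I_{2m}(\mu)}$ for $\mu>4m$, and that the exponent is asymptotically exact when $\mu/m$ tends to a constant above 4. Also, the second largest point in two independent superposed copies of the ensemble (2) has the law of $H_L/2$ [13,14]. Hence $[1-F_L(\mu)]^2\le P(H_L>2\mu)\le e^{-2I}$.

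For the opposite bound we may assume that $\xi/L$ has a limit. If the limit is infinite, use $1-F_L\ge e^{-\mu}$. If it is finite and positive, use $G_L\ge H_{\lfloor L/2\rfloor}$. If it is zero, then $I\simeq\frac23s^{3/2}$, and we concatenate paths as in Ref. [15]. Fix $s_0>0$ and cut the length into $k=\lceil(s/s_0)^{3/2}\rceil=o(L)$ nearly equal pieces, optimized one after another. A piece of length $\ell$ has binding above $2\ell+\xi/k$ with probability tending to $1-F_{\rm GOE}(s_0)$, independently of the others. Since $\ln[1-F_{\rm GOE}(s_0)]\simeq-\frac23s_0^{3/2}$, letting $s_0\to\infty$ gives (17).

The derivative of the convex function $-\ln(1-F_L)$ lies between its difference quotients on $[\mu-\epsilon\xi,\mu]$ and $[\mu,\mu+\epsilon\xi]$. By (17) both equal $b[1+O(\epsilon)+o(1)]$. Thus $F_L'/(1-F_L)\simeq b$ and $g\simeq2(\mu/L)b(1-F_L)$. For fixed $t$ the shift $t/b$ is $o(\xi)$, so $g(\mu+t/b)\simeq e^{-t}g(\mu)$. Convexity of $g$ then gives $\rho\simeq bg$. Altogether,
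$$b\,g(\mu+t/b)\simeq e^{-t}\rho(\mu),\qquad\rho\simeq\frac{2\xi}{L}(1-F_L),\qquad\ln(L^{2/3}\rho)\simeq\ln(L^{1/3}g)\simeq-I.\tag{18}$$
The sequence was arbitrary, so these estimates are uniform once $L$ and $I$ are large.

Next we control samples of finite width. For any finite class of walls, let $Y$ be the best binding and $D_\mu$ the excess within that class. Suppose $D_\mu>(Y-\mu)_++t$ with $t\ge0$. An optimal family then contains one wall with binding above $\mu$ and, disjoint from it, a family with excess above $t$. By the van den Berg–Kesten inequality [16], this has probability at most $P(Y>\mu)P(D_\mu>t)$. Integrating over $t$,
$$0\le\langle D_\mu\rangle-\langle(Y-\mu)_+\rangle\le P(Y>\mu)\,\langle D_\mu\rangle .\tag{19}$$

We also use two published estimates for this model [17], valid for all large $L$.

(a) Fix a window of $L^{2/3}$ starting sites and let $\phi\ge C$. With probability at least $1-e^{-c\phi^3}$, every wall from the window that strays more than $\phi L^{2/3}$ from its starting height has binding below $2L-c\phi^2L^{1/3}$.

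(b) The best binding $Y$ in a sample of width at least $L^{2/3}$ obeys $P(Y<2L-tL^{1/3})\le Ce^{-ct}$ for $t>0$.

Call the walls in (a) *wide*, and let $V$ be their best binding. For $t\ge\phi$, a wall from the window either strays more than $tL^{2/3}$ or lies in a fixed sample of width at most $3tL^{2/3}$. Estimate (a), Markov's inequality, (15) and (18) give, for large $\phi$,
$$P(V>2L+tL^{1/3})\le e^{-ct^3}+3tL^{1/3}g\big(2L+(t-1)L^{1/3}\big)\le Ce^{-ct}.$$
Combined with (a), this gives $\langle(V-\mu)_+\rangle\le CL^{1/3}e^{-c\phi}$ for $\mu\ge2L-c\phi^2L^{1/3}$. By (19), the mean total excess of the wide walls from one window obeys a bound of the same form.

Now take $\phi=\sqrt{N_z}$. Consider the open sample formed by the starting sites farther than $\phi L^{2/3}$ from both edges. Each of its walls either stays in the confined sample or is wide. Summing over the $O(N_z)$ windows and using (15),
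$$(1-CN_z^{-1/2})\,Wg(\mu)-CL^{1/3}e^{-c\sqrt{N_z}}\le\langle D_\mu\rangle\le Wg(\mu)\tag{20}$$
for positive $\mu\ge2L-cN_zL^{1/3}$. With (16) this shows that $\langle D_\mu\rangle/[N_z(2L)^{1/3}]\to2(\ln F_{\rm GOE})'(s)$. Differentiating by convexity proves (II).

We can now derive the gaps. By (16), the solution of $W\rho(\mu_*)=1$ has $I_L(\mu_*)\to\infty$. Then (18) gives $I_L(\mu_*)\simeq\ln N_z$. From here on $b=b(\mu_*)$, so that $b\simeq\tanh\alpha$ and $bL^{1/3}\le C\ln N_z$. Put $\mu_t=\mu_*+t/b$.

Cut from the sample $B=\lfloor\sqrt{N_z}\rfloor$ disjoint strips of width $\lfloor W/B\rfloor$. Their best bindings $Y_1,\dots,Y_B$ are independent. Equations (18) and (20), applied to the sample and to one strip, give for fixed $t$
$$b\langle D_{\mu_t}\rangle\to e^{-t},\qquad Bb\langle D^{\rm strip}_{\mu_t}\rangle\to e^{-t}.\tag{21}$$
In particular $P(Y_1>\mu_t)\le b\langle D^{\rm strip}_{\mu_{t-1}}\rangle\to0$. Then (19) gives $Bb\langle(Y_1-\mu_t)_+\rangle\to e^{-t}$, and by convexity $BP(Y_1>\mu_t)\to e^{-t}$. The points $b(Y_i-\mu_*)$ therefore converge to a Poisson process of intensity $e^{-t}dt$. Its top point is Gumbel, and its successive spacings are independent exponentials with means $1,\frac12,\frac13,\dots$

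These points are the true levels. Let $\tilde S_k\le S_k$ be the sum of the $k$ largest $Y_i$. Whenever $\mu_t$ separates the $k$th and $(k+1)$th largest,
$$0\le b(S_k-\tilde S_k)\le b\Big[D_{\mu_t}-\sum_i(Y_i-\mu_t)_+\Big].$$
For fixed $t$ the right side is always nonnegative, and its mean tends to zero. A sufficiently long and fine finite grid of $t$ contains a separating value with limiting probability arbitrarily close to one. Hence $b(S_k-\tilde S_k)\to0$ in probability, which proves the limit laws in (III).

By (a) with $\phi=N_z^{1/4}$, the ground state meets at most two adjacent strips, with probability tending to one. The two best strips are non-adjacent with probability tending to one, so the ground state avoids one of them. The gap to the best wall avoiding the ground state thus lies between $\Delta E_1$ and $\Delta E_1+o(1/b)$ in probability, as announced.

To obtain the means (5), it suffices to show that $b(S_k-k\mu_*)$ is uniformly integrable for each $k$. For the positive part, use $S_k\le kS_1$ and $b\langle(S_1-\mu_t)_+\rangle\le e^{-t}+o(1)$, from (21). For the negative part, $S_k$ is at least the sum of the best bindings in $k$ disjoint strips of width $\lfloor W/k\rfloor$. Let $Y$ be one of these.

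For $1\le j\le B$, let $\mu^{(j)}$ be the value of $\mu_*$ at width $\lfloor W/(kj)\rfloor$. The Gumbel law holds along every sequence, hence uniformly in $j$. Applied to $j$ independent substrips, it gives $P(Y\le\mu^{(j)})\le2^{-j}$.

Moreover $I_L(\mu^{(j)})\ge[\frac12-o(1)]I_L(\mu_*)$, and by convexity the same inequality holds for $\xi$. Therefore $F_L'/(1-F_L)\ge b/2$ on $[\mu^{(j)},\mu_*]$, and (18) gives
$$2kj\ge\rho(\mu^{(j)})/\rho(\mu_*)\ge\tfrac13e^{b(\mu_*-\mu^{(j)})/2}.$$
Thus $b(\mu_*-\mu^{(j)})\le2\ln(6kj)$, and $b(\mu_*-Y)$ exceeds this value with probability at most $2^{-j}$. Beyond $j=B$ we apply (b) to one substrip and the bound $\frac12$ to the others:
$$b\langle(\mu^{(B)}-Y)_+\rangle\le2^{1-B}b\,(\mu_*-2L+CL^{1/3})\le C2^{-B}\ln N_z\to0 .$$
This completes the proof of (III). Its limiting cases are
$$\langle\Delta E_1\rangle\simeq\begin{cases}[4L/(3\ln N_z)]^{1/3},&1\ll\ln N_z\ll L,\\[2pt]1,&\ln N_z\gg L.\end{cases}\tag{22}$$

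In the language of Kardar–Parisi–Zhang growth, the best binding of a wall ending at $z$ is the height of a surface grown from a flat substrate, and $-E_0$ is its maximum. Equation (3) says that the height distribution at *one point* fixes the density of all the levels.

This connection also provides an independent check. For $s\to\infty$, Eq. (4) gives $n(s)\simeq-\mathrm{Ai}'(s)$. The Airy$_1$ process exceeds a high level $M$ on an interval of length $\ell$ with probability $\simeq-2\ell\,\mathrm{Ai}'(2M)$ [4]. In those units $N_z=2\ell$ and $s=2M$, so the two expressions agree, prefactor included.

A second check is $L=1$. There $\Xi_W$ obeys a three-term recursion, and $\langle e^{-yZ_-}\rangle=2y^{\nu/2}K_\nu(2\sqrt y)/\Gamma(\nu)$. The tilted law becomes the Letac–Seshadri law of a random continued fraction, and (6) gives its known Lyapunov exponent [18]. Equation (6) extends that solution to every $L$.

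As an application, regard the walls as flux lines crossing a planar slab of thickness $L$, each with a net line energy $\mu$ set by the applied field. The ground state energy is then $-D_\mu$, and the number of lines per unit height is exactly $\rho(\mu)/2$. For $s\to-\infty$ one has $q^2\simeq|s|/2$ and $q'\to0$, so the scaling form of this density approaches $(2L-\mu)/(4L)$. This is the linear onset expected from replica theory [5]. The function $q^2-q'$ describes its complete rounding at finite thickness, down to the isolated lines held by the deepest valleys.

In summary, the valley spectrum of this domain wall is exactly solvable at every length. Its lowest gaps are exponential, with logarithmic exponent $-1/3$ and a crossover to a constant in exponentially wide samples. The proofs use exponential or log-gamma disorder in (1+1) dimensions. We expect (4) and the first line of (22) to hold, up to scale factors, for other short-range disorder such as the uniform bonds of Ref. [1], but this universality is not proved here.
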